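\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\renewcommand\O{\mathcal{O}}

\begin{document}
\baselineskip15pt
\title{Theta divisors of Gaussian lattices via elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unimodular hermitian lattice over $\Z[i]$ defines a principally polarized abelian variety with an automorphism $i$. Using the holomorphic Lefschetz formula, Beauville computed modulo $4$ the multiplicities of its $i$-invariant theta divisors at the fixed points of $i$, and deduced that many thetanulls vanish. We give an elementary proof. An isogeny of odd degree reduces the question to elliptic curves, where it is settled by listing the orders of vanishing at the origin.
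\end{abstract}
\maketitle

\section*{Introduction}
Let $\Gamma$ be a \emph{Gaussian lattice} of rank $g$, that is, a free $\Z[i]$-module of rank $g$ carrying a positive definite hermitian form with values in $\Z[i]$. When $\Gamma$ is unimodular, the torus $A_\Gamma=\Gamma_\R/\Gamma$ is a principally polarized abelian variety on which $i$ acts. For the lattice $E_8$ one gets Varley's fourfold \cite{V}, known for its 10 vanishing thetanulls (symmetric theta divisors with positive even multiplicity at $0$).

Beauville \cite{Be} accounted for these thetanulls by the following theorem, valid for every unimodular $\Gamma$.

\par $\bullet$ The fixed points of $i$ form a $g$-dimensional vector space $A_i$ over $\F_2$, with a natural non-degenerate symmetric form $b$.
\par $\bullet$ There is an isomorphism $Q\mapsto\Theta_Q$, of affine spaces over $A_i$, from the quadratic forms $Q:A_i\to\Z/4$ associated to $b$ onto the $i$-invariant theta divisors.
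\par $\bullet$ If $\sigma(Q)$ denotes the Brown invariant of $Q$, the multiplicity of $\Theta_Q$ at a point $\alpha\in A_i$ satisfies
\[2m_\alpha(\Theta_Q)\equiv\sigma(Q)+g-2Q(\alpha)\pmod 8\,.\]

From this one gets the number of $i$-invariant theta divisors with $m_0\equiv 2\pmod 4$; see the Corollary in (\ref{main}).

The heart of the matter is the trace of $i$ on the one-dimensional space of theta functions, which equals $i^{m_0}$. The only proof we know of, that of \cite{Be}, determines the action of $i$ on the fibre of $\O(\Theta_Q)$ at each fixed point, then applies the holomorphic Lefschetz formula \cite{A-B} and the vanishing of the higher cohomology. We replace all of this by two remarks. First, \emph{the trace does not change when we pass to a sublattice of odd index}, because $i$ permutes the additional summands of the space of theta functions and fixes none of them. This lets us diagonalize the hermitian form. Second, in rank one the trace can be read off from the orders of vanishing at $0$, and these are known because no elliptic function has just one simple pole. Apart from that we use only the description of line bundles and their sections by theta functions.

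The statements, the forms $b$ and $Q$, and the idea of viewing $i^{m_0}$ as a trace are Beauville's; no result of \cite{Be} is assumed. Reduction to rank one through an orthogonal sublattice is the pattern of the proof of Milgram's formula in \cite[Appendix 4]{M-H}, and the corresponding isogenies are used in \cite{KNRR} to compute theta constants. Finding the eigenvalues of an automorphism of a curve from orders of vanishing is classical, see \cite{L}.

\medskip
\section{Gaussian lattices}
\subsection{Notation}
Let $\Gamma$ be a unimodular Gaussian lattice of rank $g\geq 1$. Its hermitian form $H$ is taken linear in the second variable, and extended to the complex vector space $\Gamma_\R=\Gamma\otimes_\Z\R$. We denote by $S$ and $E$ the real and imaginary parts of $H$, so that $E(x,iy)=S(x,y)$, and we put $|x|^2=H(x,x)$. The lattice is \emph{even} if $|x|^2\in2\Z$ for all $x\in\Gamma$, and \emph{odd} otherwise.

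\subsection{The fixed points}\label{fix}
The group of fixed points of $i$ on $A_\Gamma$ is $A_i=(1-i)^{-1}\Gamma/\Gamma$. For $x\in\Gamma$, let $\bar x\in A_i$ be the class of $x/(1-i)$. The map $x\mapsto\bar x$ identifies $A_i$ with $\Gamma/(1-i)\Gamma$, which has dimension $g$ over $\Z[i]/(1-i)=\F_2$. Reducing $H$ modulo $1-i$ gives a bilinear form on $A_i$,
\[b(\bar x,\bar y)=S(x,y)+E(x,y)\pmod 2\,.\]
It is symmetric because conjugation is trivial modulo $1-i$, and non-degenerate because $\det H=1$. We have $b(\bar x,\bar x)\equiv|x|^2$, so the linear form $\alpha\mapsto b(\alpha,\alpha)$ is zero exactly when $\Gamma$ is even.

\medskip
\section{Linear algebra modulo $1-i$}
\subsection{Orthogonal bases}
If $\Gamma$ is even, $A_i$ is an orthogonal sum of symplectic planes. In the odd case we have:

\begin{lem}\label{orth}
If $\Gamma$ is odd, it contains vectors $v_1,\ldots,v_g$, pairwise orthogonal for $H$, such that $(\bar v_1,\ldots,\bar v_g)$ is an orthonormal basis of $A_i$.
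\end{lem}
\pr Split off from $A_i$ vectors $e$ with $b(e,e)=1$ as long as possible; there is at least one. What remains is a sum of symplectic planes. These can be absorbed one at a time: if $(u,w)$ is a basis of such a plane, then $e+u$, $e+w$, $e+u+w$ are orthonormal. So $A_i$ has an orthonormal basis.

Lift it to $v_1,\ldots,v_g\in\Gamma$. For $k>1$, replace $v_k$ by $|v_1|^2v_k-H(v_1,v_k)\,v_1$. This makes it orthogonal to $v_1$ and does not change $\bar v_k$. Continue in the same way with $v_2,\ldots,v_g$.\qed

\subsection{Quadratic forms}\label{quad}
Let $\mathcal Q_b$ be the set of functions $Q:A_i\to\Z/4$ satisfying
\[Q(\alpha+\beta)=Q(\alpha)+Q(\beta)+2b(\alpha,\beta)\,.\]
Taking $\beta=\alpha$ shows that $Q(\alpha)\equiv b(\alpha,\alpha)\pmod 2$. The set $\mathcal Q_b$ is not empty: lift $b$ to an integral symmetric matrix $B$, and take ${}^txBx$ modulo $4$. Two of its elements differ by a homomorphism $A_i\to2\Z/4\Z$, so it is an affine space over $A_i$ for the action $\alpha+Q:=Q+2b(\alpha,\cdot\,)$.

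The \emph{Brown invariant} $\sigma(Q)\in\Z/8$ is defined \cite{Br} by
\begin{equation}\label{brown}
\sum_{\beta\in A_i}i^{Q(\beta)}=2^{g/2}\,e^{\pi i\sigma(Q)/4}\,.
\end{equation}
This makes sense because the sum is multiplicative in orthogonal decompositions, and equals $1\pm i$ on a line and $\pm2$ on a symplectic plane. The same remark yields the description used in \cite{Be}. If $b$ is symplectic, $\sigma(Q)$ is $4$ times the Arf invariant of $\frac12Q$. If $Q$ takes $g^+$ times the value $1$ and $g^-$ times the value $-1$ on an orthonormal basis, then $\sigma(Q)=g^+-g^-$.

Since $(\alpha+Q)(\beta)=Q(\alpha+\beta)-Q(\alpha)$, formula (\ref{brown}) gives
\begin{equation}\label{shift}
\sigma(\alpha+Q)=\sigma(Q)-2Q(\alpha)\,.
\end{equation}

\medskip
\section{$i$-invariant theta divisors}
\subsection{Reminder on theta functions}\label{theta}
The following facts hold for any Gaussian lattice $\Lambda$, unimodular or not \cite[\S\S 2--3]{M}. A \emph{semi-character} is a map $\chi:\Lambda\to U(1)$ with $\chi(x+y)=\chi(x)\chi(y)(-1)^{E(x,y)}$. By the Appell--Humbert theorem, semi-characters correspond bijectively to isomorphism classes of line bundles of class $H$ on $\Lambda_\R/\Lambda$. The sections of the bundle $L_\chi$ attached to $\chi$ are the holomorphic functions $f$ on $\Lambda_\R$ such that
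\begin{equation}\label{fe}
f(z+x)=e_x(z)f(z)\quad\hbox{for }x\in\Lambda\,,\qquad\hbox{where }\ e_x(z)=\chi(x)\,e^{\pi H(x,z+\frac x2)}\,.
\end{equation}
They form a space $T(\Lambda,\chi)$, whose dimension is the determinant of $H$ on $\Lambda$. The factors $e_x$ satisfy $e_{x+y}(z)=e_x(z+y)\,e_y(z)$.

For our unimodular lattice $\Gamma$, the space $T(\Gamma,\chi)$ is spanned by one function $\theta$, and $\chi\mapsto\operatorname{div}\theta$ is a bijection from the semi-characters onto the theta divisors of $A_\Gamma$. The function $\theta(iz)$ has semi-character $x\mapsto\chi(ix)$, so $\operatorname{div}\theta$ is $i$-invariant if and only if $\chi$ is.

\subsection{The divisors $\Theta_Q$}
\begin{prop}\label{param}
The $i$-invariant semi-characters of $\Gamma$ are the functions
\begin{equation}\label{chi}
\chi(x)=i^{\,|x|^2+Q(\bar x)}\,,\qquad Q\in\mathcal Q_b\,.
\end{equation}
The corresponding theta divisors $\Theta_Q$ satisfy $\Theta_{\alpha+Q}=\Theta_Q+\alpha$ for all $\alpha\in A_i$.
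\end{prop}
\pr Write $\chi(x)=i^{|x|^2}\varphi(x)$. Then $\chi$ is a semi-character if and only if
\[\varphi(x+y)=\varphi(x)\varphi(y)(-1)^{b(\bar x,\bar y)}\,.\]
This relation gives $\varphi(ix)=\varphi(x)\,\varphi((i-1)x)$. Hence $\chi$ is $i$-invariant if and only if $\varphi=1$ on $(1-i)\Gamma$, that is, if and only if $\varphi$ factors through $A_i$. In that case $\varphi(x)^2=\pm\varphi(2x)=\pm1$, so $\varphi(x)=i^{Q(\bar x)}$ for a unique $Q:A_i\to\Z/4$, and the relation says that $Q\in\mathcal Q_b$.

Let $\alpha=\bar y$ and $a=y/(1-i)=\frac12(y+iy)$. The function $e^{-\pi H(a,z)}\theta(z+a)$ has divisor $\Theta_Q-\alpha=\Theta_Q+\alpha$, and satisfies (\ref{fe}) with the semi-character $\chi(x)e^{2\pi iE(x,a)}$. As $2E(x,a)=E(x,y)+S(x,y)$, this is the semi-character attached to $\alpha+Q$.\qed

\subsection{The trace of $i$}
Fix $Q\in\mathcal Q_b$, and let $\chi$ be given by (\ref{chi}). For a $\Z[i]$-submodule $\Lambda$ of $\Gamma$ we write $T(\Lambda)=T(\Lambda,\chi_{|\Lambda})$. Since $e_{ix}(iz)=e_x(z)$, the operator
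\[(Rf)(z)=f(iz)\]
preserves $T(\Lambda)$. We denote its trace on this space by $t(\Lambda)$.

\begin{lem}\label{isog}
If $\Lambda$ has finite index in $\Gamma$ and $\Lambda+(1-i)\Gamma=\Gamma$, then $t(\Lambda)=t(\Gamma)$.
\end{lem}
\pr The finite abelian group $\Gamma/\Lambda$ acts on $T(\Lambda)$ by $(U_xf)(z)=e_x(z)^{-1}f(z+x)$. So $T(\Lambda)$ is the direct sum of eigenspaces $T_\xi$, indexed by the characters $\xi$ of $\Gamma/\Lambda$, and $T_1=T(\Gamma)$. We have $U_xR=RU_{ix}$, so $R$ maps $T_\xi$ into $T_{\xi\circ i}$. If $\xi\circ i=\xi$, then $\xi$ is trivial on $(1-i)\Gamma$ as well as on $\Lambda$, hence $\xi=1$. Thus only $T_1$ contributes to the trace.\qed

\begin{lem}\label{one}
Let $v\in\Gamma$ be such that $n=|v|^2$ is odd. Then $t(\Z[i]v)=i$ if $Q(\bar v)=1$, and $t(\Z[i]v)=1$ if $Q(\bar v)=-1$.
\end{lem}
\pr The space $T(\Z[i]v)$ has dimension $n$; it consists of the sections of a line bundle $L$ of degree $n$ on the elliptic curve $\C v/\Z[i]v$. Let $o$ be the origin of this curve.

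An $i$-invariant semi-character of $\Z[i]v$ is determined by its value at $v$. This value equals its inverse, the value at $-v$, so it is $\pm1$. For the $i$-invariant bundle $\O(no)$ it is $-1$. Indeed a theta function $f$ with divisor $no$ is odd, since $f(-z)$ is proportional to $f(z)$ and $n$ is odd; and by (\ref{fe}) the value in question is $f(\frac v2)/f(-\frac v2)$. Therefore $L\cong\O(no)$ if and only if $\chi(v)=-1$.

The nonzero sections of $L$ have exactly $n$ different orders of vanishing at $o$, all lying in $\{0,\ldots,n\}$. So exactly one value $d$ is missing. If $\chi(v)=1$ we have $d=n$, because $L\not\cong\O(no)$. If $\chi(v)=-1$ we have $d=n-1$, because a section of order $n-1$, divided by $f$, would be an elliptic function with just one simple pole.

In a basis of sections with distinct orders $k$, the operator $R$ is triangular with diagonal entries $i^k$. Its trace is thus $1+i+\cdots+i^n-i^d$, which takes the following values:
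\[\begin{array}{c|cc}
 &\chi(v)=1&\chi(v)=-1\\ \hline
n\equiv1\ (\mathrm{mod}\ 4)&1&i\\
n\equiv3\ (\mathrm{mod}\ 4)&i&1
\end{array}\]
Since $i^{Q(\bar v)}=i^{-n}\chi(v)$, this is the assertion.\qed

\subsection{The main results}\label{main}
\begin{prop}\label{mult}
For $Q\in\mathcal Q_b$ and $\alpha\in A_i$,
\[2m_\alpha(\Theta_Q)\equiv\sigma(Q)+g-2Q(\alpha)\pmod 8\,.\]
\end{prop}
\pr By Proposition \ref{param} we have $m_\alpha(\Theta_Q)=m_0(\Theta_{\alpha+Q})$, so by (\ref{shift}) it is enough to treat $\alpha=0$. Let $\theta$ span $T(\Gamma)$. Its Taylor expansion at $0$ starts in degree $m:=m_0(\Theta_Q)$, and $R\theta=t(\Gamma)\theta$; hence $t(\Gamma)=i^m$.

Suppose that $\Gamma$ is odd. Choose $v_1,\ldots,v_g$ as in Lemma \ref{orth}, and put $\Lambda=\bigoplus\Z[i]v_j$. As the $v_j$ are orthogonal, the factors $e_x(z)$ for $x\in\Lambda$ are the products of those of the lattices $\Z[i]v_j$. So $T(\Lambda)=\bigotimes T(\Z[i]v_j)$, compatibly with $R$, and Lemmas \ref{isog} and \ref{one} give
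\[i^m=t(\Gamma)=t(\Lambda)=\prod_{j=1}^g t(\Z[i]v_j)=i^{\,g^+},\]
where $g^+$ is the number of $j$ with $Q(\bar v_j)=1$. Since $\sigma(Q)+g=2g^+$ by (\ref{quad}), we are done.

If $\Gamma$ is even, apply this to the odd lattice $\Gamma\oplus\Z[i]v$, where $|v|^2=1$, extending $Q$ by $Q(\bar v)=-1$. The number $\sigma(Q)+g$ is unchanged. So is $m$: the function $\theta$ gets multiplied by the generator of $T(\Z[i]v)$, whose order at $0$ is at most $1$, hence $0$ by Lemma \ref{one}.\qed

\begin{cor*}
Let $N_k$ be the number of $i$-invariant theta divisors with $m_0\equiv k\pmod 4$. Then
\[N_2=2^{\frac g2-1}\bigl(2^{\frac g2}-(-1)^{\frac g4}\bigr)\ \hbox{ for $\Gamma$ even},\qquad N_2=2^{g-2}-2^{\frac g2-1}\cos\frac{\pi g}4\ \hbox{ for $\Gamma$ odd}.\]
These $N_2$ divisors are vanishing thetanulls.
\end{cor*}
\pr By Proposition \ref{mult} and (\ref{brown}), $i^{m_0(\Theta_Q)}=(1-i)^{-g}\sum_\beta i^{Q(\beta)}$. Sum over $Q\in\mathcal Q_b$. For $\beta\neq0$ the sum $\sum_Qi^{Q(\beta)}$ is zero, since it changes sign when we translate $Q$ by an $\alpha$ with $b(\alpha,\beta)=1$. We get $\sum_kN_k\,i^k=2^g(1-i)^{-g}=(1+i)^g$, whence
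\[N_0-N_2=2^{\frac g2}\cos\frac{\pi g}4\,.\]
Proposition \ref{mult} also gives $m_0(\Theta_{\alpha+Q})\equiv m_0(\Theta_Q)+b(\alpha,\alpha)\pmod2$. If $\Gamma$ is odd, half of the multiplicities are therefore even (\ref{fix}), and $N_0+N_2=2^{g-1}$. If $\Gamma$ is even, they all have the same parity. In this case $4$ divides $g$, since a positive definite even unimodular lattice has rank divisible by $8$ over $\Z$ \cite[Ch.~V, \S2]{S}. So $N_0-N_2=(-1)^{\frac g4}2^{\frac g2}\neq0$, the common parity is even, and $N_0+N_2=2^g$. In both cases we obtain the stated value of $N_2$.

Finally, a divisor counted by $N_2$ is invariant under $i^2=-1$, and its multiplicity at $0$ is even and positive.\qed

\medskip
For $\Gamma=E_8$ we have $g=4$ and $N_2=10$, the number found by Varley.

\medskip
\section{Complements}
\subsection{Comparison of notation}
In \cite{Be}, a symmetric theta divisor is labelled by the form $q:\Gamma/2\Gamma\to\Z/4$ such that $\chi=i^q$, and to an $i$-invariant $q$ is attached the form $Q_q$ whose value at the point $\frac12(1+i)x$ is $q(x)-|x|^2$. That point is our $\bar x$, so (\ref{chi}) shows that $Q_q$ is our $Q$; the forms $b$ then agree as well. Thus Proposition \ref{mult} and its Corollary are exactly Proposition 3 of \cite{Be} and its Corollary.

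\subsection{Products of elliptic curves}
For $\Gamma=\Z[i]^g$, the divisor $\Theta_Q$ is a union of $g$ translates of coordinate subtori, and $g^+$ of them pass through $0$; so $m_0=g^+$. The proof above explains why this obvious formula remains true modulo $4$ for every odd lattice, even an indecomposable one: the trace of $i$ does not distinguish $A_\Gamma$ from the polarized product of elliptic curves $\Lambda_\R/\Lambda$ which covers it.

\begin{thebibliography}{KNRR}
\bibitem[A-B]{A-B} M. Atiyah, R. Bott: \textsl{A Lefschetz fixed point formula for elliptic complexes. II. Applications}. Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem[Be]{Be} A. Beauville: \textsl{Abelian varieties associated to Gaussian lattices}. arXiv:1112.2843 (2011).

\bibitem[Br]{Br} E. Brown: \textsl{Generalizations of the Kervaire invariant}. Ann. of Math. \textbf{95} (1972), 368--383.

\bibitem[KNRR]{KNRR} M. Kirschmer, F. Narbonne, C. Ritzenthaler, D. Robert: \textsl{Spanning the isogeny class of a power of an ordinary elliptic curve over a finite field. Application to the number of rational points of curves of genus $\leq4$}. arXiv:2004.08315 (2020).

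\bibitem[L]{L} J. Lewittes: \textsl{Automorphisms of compact Riemann surfaces}. Amer. J. Math. \textbf{85} (1963), 734--752.

\bibitem[M-H]{M-H} J. Milnor, D. Husemoller: \textsl{Symmetric bilinear forms}. Springer-Verlag, 1973.

\bibitem[M]{M} D. Mumford: \textsl{Abelian varieties}. Oxford University Press, 1970.

\bibitem[S]{S} J.-P. Serre: \textsl{A course in arithmetic}. Springer-Verlag, 1973.

\bibitem[V]{V} R. Varley: \textsl{Weddle's surfaces, Humbert's curves, and a certain $4$-dimensional abelian variety}. Amer. J. Math. \textbf{108} (1986), 931--951.
\end{thebibliography}

\end{document}
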